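\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\Acc}{\mathit{Pr}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\hull}{\mathit{hull}}
\newcommand{\Contr}{\mathit{Contr}}
\newcommand{\VAL}{\mathrm{VAL}}
\newcommand{\QMA}{\mathrm{QMA}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\id}{\mathit{id}}

\title{Satisfiability of Quantum Circuits of Small Treewidth:\\
Relative Error and the Optimal Exponent}
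\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Oliveira Oliveira showed that the maximum acceptance probability of a quantum circuit with $n$ classical inputs and treewidth $t$ can be approximated within an additive error $\delta$ in time $(n/\delta)^{\exp(O(t))}$. We replace the additive error by a relative error, and we determine the exponent asymptotically. For circuits of two-qubit gates we find an input whose acceptance probability is at least $1-\eps$ times the maximum, however small this maximum is. For fixed $t$ and $\poly(n)$ gates the running time is $(n/\eps)^{(1/8+o(1))16^t}$, where $o(1)$ vanishes as $t$ grows. Under the Strong Exponential Time Hypothesis the constant $1/8$ is optimal, even for additive error. For gates on $k$ qudits of dimension $d$, the optimal exponent is $(1/2+o(1))d^{2kt-2}$.

We also settle the two problems left open in that work. The problem is W[1]-hard with respect to treewidth already for constant additive error, and verifiers of constant treewidth with quantum witnesses capture all of QMA.
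\end{abstract}

\section{Introduction}

Treewidth governs the cost of many computations on circuits. Satisfiability of a Boolean circuit of treewidth $t$ can be decided in time $2^{O(t)}\poly(n)$ \cite{AR}, and Markov and Shi \cite{MS} showed that a quantum circuit whose inputs are all initialized can be simulated within the same bound. The problem that combines these two, choosing the best classical input for a quantum circuit, was introduced in the bounded-treewidth setting by de Oliveira Oliveira \cite{dOO}. In this work we determine how well, and how fast, it can be solved.

Let $C$ be a circuit on $d$-dimensional qudits with $n\ge1$ uninitialized inputs, and let $|C|$ be its size. We write $\Acc(C,\ket\psi)$ for its acceptance probability on input $\ket\psi$. The maximum of this quantity over basis states $\ket y$, $y\in\{0,\dots,d-1\}^n$, is $\Acc^{cl}(C)$, and the maximum over all states is $\Acc^{qu}(C)$. The main theorem of \cite{dOO} finds a string $y$ with $\Acc(C,\ket y)\ge\Acc^{cl}(C)-\delta$ in time $(n/\delta)^{\exp(O(t))}$, provided that $C$ has treewidth $t$ and $\poly(n)$ gates, and $\delta>1/\poly(n)$. To our knowledge this is the best bound known. It gives no information when $\Acc^{cl}(C)<\delta$, which is the usual situation when many output qudits are measured. Our main result has no such limitation. Throughout, $d,k\ge2$ are constants.

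\begin{theorem}[Main Theorem]\label{thm:main}
Let $C$ be a quantum circuit with $n$ uninitialized inputs and treewidth at most $t$, in which every gate has at most $2k$ inputs plus outputs. Let $D=d^{2kt-2}$. For each $\eps$ with $0<\eps<1$, one can find deterministically, in time
\[
D^{O(D)}\cdot (n/\eps)^{D/2+O(tD^{2/3})}\cdot|C|^{O(1)},
\]
a string $y\in\{0,\dots,d-1\}^n$ such that $\Acc(C,\ket y)\ge(1-\eps)\cdot\Acc^{cl}(C)$.
\end{theorem}

The hidden constants do not depend on $t$. For $n\ge2$ the factor $D^{O(D)}$ can be traded for a constant factor in the exponent: if $D\le n$ it is at most $n^{O(D)}$, and otherwise we may simulate all $d^n$ inputs. Thus $(n/\eps)^{O(D)}|C|^{O(1)}$ time suffices for every $t$. Since $\Acc^{cl}(C)\le1$, this contains the theorem of \cite{dOO}.

The next theorem shows that the leading term $D/2$ is optimal under the Strong Exponential Time Hypothesis (SETH). In all hardness results, $\U$ is any \emph{standard} gate set of arity $k$, that is, a finite universal set of unitary gates as defined in Section~\ref{sec:prelim}. An example with $d=k=2$ is $\{H,T,T^\dagger,\mathrm{CNOT}\}$, for which $D/2=16^t/8$.

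\begin{theorem}\label{thm:seth}
Assume SETH. There is a constant $t_0=t_0(\U)$ such that for each fixed $t\ge t_0$ and each $\alpha$ with $0<\alpha<(d^{2kt-2}-5)/2$, neither of the following is possible for circuits $C$ over $\U$ of treewidth at most $t$.
\begin{enumerate}[(i)]
\item Finding $y$ with $\Acc(C,\ket y)\ge\frac12\Acc^{cl}(C)$ in time $O(|C|^{\alpha})$.
\item Finding $y$ with $\Acc(C,\ket y)\ge\Acc^{cl}(C)-\delta$ in time $\delta^{-\alpha}|C|^{O(1)}$. Time $O((n/\delta)^\alpha)$ is impossible even if $|C|=O(n)$ and $\delta>1/\poly(n)$.
\end{enumerate}
\end{theorem}

The paper \cite{dOO} closes with two questions. The first is whether the additive problem is fixed-parameter tractable in $t$. Unless $\mathrm{FPT}=\mathrm{W}[1]$ it is not, even for constant error. Below, ETH is the Exponential Time Hypothesis.

\begin{theorem}\label{thm:w1}
Fix $0<\delta<1/2$. Deciding whether a circuit $C$ over $\U$ of treewidth at most $t$ has $\Acc^{cl}(C)\ge1-\delta$ or $\Acc^{cl}(C)\le\delta$ is $\mathrm{W}[1]$-hard with respect to $t$. Under ETH there is a $\gamma>0$ such that, for every sufficiently large fixed $t$, this problem cannot be solved in time $O(|C|^{\gamma D})$, where $D=d^{2kt-2}$.
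\end{theorem}

The second question is whether the polynomial time algorithm extends to quantum witnesses. In \cite{dOO} that problem was shown to be QMA-complete for circuits of logarithmic online-width, a measure which bounds treewidth from above. We show that constant width is enough.

\begin{theorem}\label{thm:qma}
There is a constant $w_0=w_0(\U)$ such that for each fixed $0<\delta<1/2$ it is $\QMA$-complete to decide whether a circuit $C$ over $\U$ of online-width at most $w_0$ has $\Acc^{qu}(C)\ge1-\delta$ or $\Acc^{qu}(C)\le\delta$.
\end{theorem}

Let $\QMA[\mathbf{tw},O(1)]$ and $\QMA[\mathbf{ow},O(1)]$ be the subclasses of QMA in which the verifier has constant treewidth and constant online-width, respectively \cite{dOO}.

\begin{corollary}
$\QMA[\mathbf{tw},O(1)]=\QMA[\mathbf{ow},O(1)]=\QMA$. In particular, $\QMA[\mathbf{tw},O(1)]\subseteq\mathrm P$ if and only if $\QMA=\mathrm P$.
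\end{corollary}

Dynamic programming over a fixed net of tensors, as in \cite{dOO}, has also been used to optimize over matrix product states \cite{AAI,SC} and recently over tree tensor network states \cite{CC}. All these guarantees are additive. Our relative guarantee rests on ideas from convex geometry. The sketches that we use are a variant of the $\eps$-kernels of Agarwal, Har-Peled and Varadarajan \cite{AHV}. We compute them by adapting the construction of Bronshteyn and Ivanov \cite{BI} and the Chebyshev polynomial method of Chan \cite{Chan}. Propagating approximate convex hulls through linear maps is also the basis of Protasov's algorithm for the joint spectral radius \cite{Pro}. Related compression schemes have recently given relative approximations of total variation distance, where the objective is a sum rather than a maximum \cite{BCFM,Fu}. Regarding Theorem~\ref{thm:qma}, it was known that a QMA verifier can measure the witness one qubit at a time \cite{MNS}, but there its classical memory is not constant. Our error reduction borrows from Aaronson and Drucker \cite{AD} the idea of using one rotating qubit as a counter.

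\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:trees} and~\ref{sec:approx}, Theorems~\ref{thm:seth} and~\ref{thm:w1} in Section~\ref{sec:classical}, and Theorem~\ref{thm:qma} in Section~\ref{sec:quantum}. Section~\ref{sec:conclusion} lists what remains open.

\subsection{Sketch of the Proof of Theorem~\ref{thm:main}}

As the inputs vary, a subcircuit with $w$ boundary wires produces a set of tensors in $\R^{d^{2w}}$. The rest of the circuit acts on these tensors by linear functionals, so only the symmetric convex hull of the set matters. In dimension $m$, this hull can be approximated within a factor $1-\eta$ in every direction by about $\eta^{-m/2}$ points, regardless of its scale and shape. Contraction is multilinear, so such factors simply multiply, and $\eta=\eps/3n$ suffices.

Two more steps are needed to reach the exponent $D/2$. First, we show that the circuit can be contracted with at most $kt-1$ boundary wires at each stage, and with at most two large boundaries meeting in any one contraction. Second, when two large sets are contracted with each other, we avoid enumerating all pairs by answering a batch of linear optimization queries. Conversely, a circuit of treewidth $t$ can carry a register of $kt-1$ qudits, and this leads to the matching lower bound.

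\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Circuits}

We use circuits with mixed states \cite{AKN}, as in \cite{dOO}. A circuit is a directed acyclic multigraph whose edges carry qudits. An input vertex has one outgoing edge and is either uninitialized or holds a basis state. An internal vertex holds a completely positive, trace non-increasing map. An output vertex has one incoming edge and holds an operator $0\preceq M\preceq I$; the choice $M=I$ discards the qudit. The acceptance probability is the expectation of the tensor product of these operators in the output state. In Theorem~\ref{thm:main}, the gates and output operators either come from a fixed finite set with algebraic entries, or have entries in $\Q(i)$ that are part of the input and are counted in $|C|$.\footnote{For a fixed gate set with arbitrary polynomial time computable entries, rounding the entries gives the same theorem with an extra additive error $2^{-b}$, at the cost of a factor $\poly(b)$ in time.}

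A \emph{channel} is a completely positive trace-preserving map. A \emph{standard gate set of arity $k$} is a finite set $\U$ of unitary gates with algebraic entries that is closed under inverses, whose largest gate $U_0$ acts on exactly $k$ qudits, and which generates a dense subgroup of the projective unitary group on every sufficiently large number of qudits. By Stinespring dilation and the Solovay--Kitaev theorem \cite{DN}, a channel on $O(1)$ qudits can be implemented within diamond distance $\xi$ by a circuit over $\U$ on $O(1)$ qudits. This circuit is found in time $\poly(\log(1/\xi))$ from an approximation of the channel. We call this \emph{compiling} the channel.

We do not require circuits to be connected, although \cite{dOO} does. This makes no difference. Components can be chained together by applying $U_0^{-1}$ and then $U_0$ to one output wire from each of two components and to fresh ancillas. This preserves the acceptance probability and the treewidth.

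\subsection{Treewidth and Online-Width}

The treewidth of a circuit is that of its underlying undirected graph. Its online-width is the minimum, over topological orderings, of the largest number of edges leaving an initial segment. Treewidth is at most online-width \cite{dOO}.

We use the following characterization \cite{BFKKT}. A graph has treewidth at most $t$ if and only if its vertices can be ordered so that, for every $v$, the component $K_v$ containing $v$ in the subgraph induced by $v$ and its predecessors has at most $t$ neighbours outside $K_v$. For a graph on $N$ vertices, such an ordering can be found in time $2^{O(t^3)}\poly(N)$ \cite{Bod}.

\subsection{Feasibility Tensor Networks}

We use a real version of the notion from \cite{dOO}. A \emph{feasibility tensor network} of bond dimension $q\ge2$ is a loopless multigraph $G=(V,E)$ together with a finite non-empty set $\Lambda(v)$ of rational tensors for each vertex $v$. These tensors have one index in $\{1,\dots,q\}$ for each edge at $v$. A vertex is \emph{free} if $|\Lambda(v)|>1$. An \emph{initialization} selects one tensor at each vertex. Its \emph{value} is the absolute value of the full contraction, and $\VAL(G,\Lambda)$ is the largest value.

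For $A\subseteq V$, let $\rank(A)$ be the number of edges between $A$ and $V\setminus A$. Let $\Lambda(A)\subseteq\R^{q^{\rank(A)}}$ be the set of tensors obtained by initializing the vertices of $A$ and contracting the edges inside $A$. If $A_1,\dots,A_r$ partition $A$, then
\[
\Lambda(A)=\Contr(\Lambda(A_1),\dots,\Lambda(A_r)),
\]
where $\Contr$ is the multilinear map that contracts the edges between the parts, applied to all tuples.

\section{Contraction Trees of Rank $kt-1$}\label{sec:trees}

A \emph{contraction tree} for $G$ is a rooted tree whose nodes are labeled with subsets of $V$. The root is $V$, the leaves are the singletons, and the children of each internal node partition it. We allow any number of children. Call a node $A$ \emph{heavy} if $\rank(A)>2k(t+1)/3$, and \emph{light} otherwise.

\begin{theorem}[Good Contraction Tree]\label{thm:tree}
Let $G$ have maximum degree at most $2k$ and treewidth at most $t$, where $t\ge3$. In time $2^{O(t^3)}\poly(|V|)$ one can construct a contraction tree with $O(|V|)$ nodes such that
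\begin{enumerate}[(i)]
\item every node has rank at most $kt-1$ and has $O(t)$ children;
\item among any node and its children, at most two are heavy.
\end{enumerate}
\end{theorem}

We first obtain rank $kt$ by sending each separator vertex to the side that contains most of its edges, in the spirit of the bounds for line graphs in \cite{HW}. Then we remove the nodes of rank exactly $kt$. Since $t\ge3$, these nodes are heavy, while nodes of rank at most $2k$ are light.

\begin{proof}
We may assume that $G$ is connected, since components can be joined by a binary tree of nodes of rank $0$. Take an ordering as in Section~\ref{sec:prelim}, and let $S_v$ be the set of neighbours of $K_v$ outside $K_v$. Each component of $K_v\setminus\{v\}$ equals $K_c$ for its last vertex $c$. We call these vertices $c$ the children of $v$. For each child, $v\in S_c\subseteq S_v\cup\{v\}$, so there are at most $2k$ children. Let $e(s,K)$ be the number of edges between $s$ and $K$, and put
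\[
A_v=K_v\cup\{s\in S_v: e(s,K_v)>k\}.
\]
The sets $A_c$, for $c$ a child of $v$, are contained in $A_v$. They are disjoint, because no vertex has more than $k$ edges to each of two disjoint sets. They cover $A_v$ except for some vertices of $S_v\cup\{v\}$. We let the children of the node $A_v$ be the nodes $A_c$ and these remaining singletons. This is a contraction tree.

An edge leaving $A_v$ either joins $K_v$ to $S_v\setminus A_v$, or joins $S_v\cap A_v$ to a vertex outside $K_v$. Hence
\begin{equation}\label{eq:rank}
\rank(A_v)\le\sum_{s\in S_v}\min\{e(s,K_v),\,2k-e(s,K_v)\}\le kt .
\end{equation}
Use the second term of the minimum for $v$ and the first term for its children. Each vertex of $S_v\cup\{v\}$ then contributes at most $2k$ in total, so
\[
\rank(A_v)+\sum_c\rank(A_c)\le2k(t+1).
\]
Thus (ii) holds.

Call $A_v$ \emph{tight} if its rank is $kt$. By \eqref{eq:rank}, in this case $|S_v|=t$, each $s\in S_v$ has $e(s,K_v)=k$, and $A_v=K_v$. The root is not tight. By (ii) a tight node has at most one heavy child, so the tight nodes form disjoint downward paths. Let $K_{v_0}\supset\dots\supset K_{v_m}$ be a maximal such path.

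For $i<m$ we have $S_{v_{i+1}}=(S_{v_i}\setminus\{u_i\})\cup\{v_i\}$ for some $u_i\in S_{v_i}$. Let $Z_i=K_{v_i}\setminus K_{v_{i+1}}$. Every vertex of $S_{v_i}\setminus\{u_i\}$ has $k$ edges to $K_{v_i}$ and $k$ edges to $K_{v_{i+1}}$, and hence none to $Z_i$. So the edges leaving $Z_i$ are $k$ edges to $u_i$ and the $k$ edges from $v_i$ to $K_{v_{i+1}}$. Create a node $Z_i$, of rank $2k$, and give it the children of $K_{v_i}$ other than $K_{v_{i+1}}$. All of them are light.

Give the vertices of $S_{v_0}$ distinct colours, and for $i=0,\dots,m-1$ give $v_i$ and $Z_i$ the colour of $u_i$. Each $S_{v_i}$ then has one vertex of each colour. If $Z_i$ and $Z_j$, with $i<j$, are consecutive sets of the same colour, then $u_j=v_i$, so $k$ edges join $Z_i$ to $Z_j$. The union of the first $r$ sets of a colour therefore has rank at most $2kr-2k(r-1)=2k$. We merge the sets of each colour one at a time, in order, using binary nodes of rank at most $2k$. This produces at most $t$ light nodes that partition $K_{v_0}\setminus K_{v_m}$.

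Now delete the tight path, and attach these light nodes and the children of $K_{v_m}$ to the parent of $K_{v_0}$. The parent loses one heavy child and gains $O(t)$ children, at most one of them heavy. Each node has at most two tight children. So after all tight paths have been treated, both (i) and (ii) hold.
\end{proof}

\section{Approximating the Value of a Feasibility Tensor Network}\label{sec:approx}

In this section we prove the following theorem and deduce Theorem~\ref{thm:main} from it. The tensors need not represent physical operations.

\begin{theorem}\label{thm:network}
Let $(G,\Lambda)$ be a feasibility tensor network of constant bond dimension $q$ and bit length $N$, with $n\ge1$ free vertices, maximum degree at most $2k$, and treewidth at most $t$. Let $D=q^{kt-1}$. For $0<\eps<1$, an initialization of value at least $(1-\eps)\VAL(G,\Lambda)$ can be found in time $D^{O(D)}(n/\eps)^{D/2+O(tD^{2/3})}N^{O(1)}$.
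\end{theorem}

\subsection{Sketches}

For a compact set $X\subseteq\R^m$, let $\hull(X)$ be the convex hull of $X\cup-X$, and let $h_X(\theta)=\max_{x\in X}|\ip\theta x|$.

\begin{definition}[Sketch]
A set $Y\subseteq\hull(X)$ is an \emph{$\alpha$-sketch} of $X$ if $h_Y(\theta)\ge\alpha\, h_X(\theta)$ for every $\theta\in\R^m$.
\end{definition}

An $\alpha'$-sketch of an $\alpha$-sketch is an $\alpha\alpha'$-sketch, and a union of $\alpha$-sketches is an $\alpha$-sketch of the union.

\begin{lemma}\label{lem:multi}
If $F$ is multilinear and $Y_i$ is an $\alpha_i$-sketch of $X_i$ for each $i$, then $F(Y_1,\dots,Y_r)$ is an $(\alpha_1\cdots\alpha_r)$-sketch of $F(X_1,\dots,X_r)$.
\end{lemma}
\begin{proof}
Containment in the hull follows from multilinearity. Fix $\theta$ and a tuple that maximizes $|\ip\theta{F(x_1,\dots,x_r)}|$. Replace its entries one at a time. With the other entries fixed, the inner product is a linear functional of $x_i$, so some element of $Y_i$ retains a fraction $\alpha_i$ of its absolute value.
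\end{proof}

The next lemma is proved in Subsection~\ref{sub:compress}. In this section $O^*(\cdot)$ hides a polynomial, of absolute constant degree, in the dimensions, the inverse accuracy, the bit length of the numbers and the logarithm of the number of points.

\begin{lemma}[Compression]\label{lem:compress}
Let $X\subseteq\Q^m$ be finite and let $1/\eta\ge2$ be an integer. The following hold with $\Gamma=(2m\log(2|X|/\eta))^{O(m)}\eta^{-m/2}$.
\begin{enumerate}[(i)]
\item A $(1-\eta)$-sketch of $X$ with at most $(2m)^{O(m)}\eta^{-m/2}$ points can be computed in time $O^*(|X|+\Gamma)$.
\item Given a list $\mathcal A$ of rational linear maps $\R^m\to\R^{m'}$, one can compute for each $A\in\mathcal A$ a set $Y_A\subseteq\hull(X)$ of at most $M=(2m/\eta)^{O(m')}$ points such that $A(Y_A)$ is a $(1-\eta)$-sketch of $A(X)$. The total time is $O^*(|X|+|\mathcal A|M+\Gamma)$.
\end{enumerate}
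The computed points are linear combinations of points of $X$ whose coefficients have a common denominator of size $\poly(m/\eta)$.
\end{lemma}

\subsection{Approximation Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
We may assume $t\ge3$, since smaller values are absorbed by the term $O(tD^{2/3})$. Scale each set $\Lambda(v)$ so that its entries are integers. Take the tree of Theorem~\ref{thm:tree} and put $1/\eta=\lceil3n/\eps\rceil$. Tensors at heavy nodes have dimension at most $D$, and those at light nodes have dimension at most $D'=q^{2k(t+1)/3}=O(D^{2/3})$. Call a node \emph{active} if it contains a free vertex, and \emph{branching} if it has at least two active children.

We compute a sketch $Y(A)$ of $\Lambda(A)$ at each node, from the leaves up. At a leaf, $Y(\{v\})=\Lambda(v)$. Let $A$ have children $A_1,\dots,A_r$.
\begin{enumerate}
\item If $A$ is not branching, put $Y(A)=\Contr(Y(A_1),\dots,Y(A_r))$. At most one of the arguments has more than one element.
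\item If $A$ is branching, compress $Y(A_i)$ to a set $Y_i$ by Lemma~\ref{lem:compress}(i) for each active child. For the other children let $Y_i$ be the singleton $Y(A_i)$.
\begin{enumerate}[(a)]
\item If at most one child is heavy, put $Y(A)=\Contr(Y_1,\dots,Y_r)$.
\item Otherwise exactly two children are heavy, say $A_1$ and $A_2$, and $A$ is light. Each tuple in $Y_2\times\dots\times Y_r$ defines a linear map $x\mapsto\Contr(x,y_2,\dots,y_r)$. Apply Lemma~\ref{lem:compress}(ii) to $Y_1$ and these maps, and let $Y(A)$ be the union of the resulting sketches.
\end{enumerate}
\end{enumerate}

\emph{Accuracy.} There are at most $n-1$ branching nodes, and they have at most $2n-2$ active children in total. Thus Lemma~\ref{lem:compress} is applied at most $3n$ times. By Lemma~\ref{lem:multi}, $Y(V)\subseteq\R$ is a $(1-\eta)^{3n}$-sketch of $\Lambda(V)$. Hence $h_{Y(V)}(1)\ge(1-\eps)\VAL(G,\Lambda)$.

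\emph{Finding an initialization.} Given a node $A$ and a vector $\theta$, we show how to initialize $A$ so that its tensor $z$ satisfies $|\ip\theta z|\ge h_{Y(A)}(\theta)$. Taking $A=V$ and $\theta=1$ then gives the desired initialization. At a leaf this is immediate. Otherwise, pick $y\in Y(A)$ attaining $h_{Y(A)}(\theta)$. By construction $y=\Contr(y_1,\dots,y_r)$ for points $y_i\in\hull(Y(A_i))$, which we store with $y$. For $i=1,\dots,r$, recurse on $A_i$ with the functional
\[
\ip{\theta_i}{x}=\ip\theta{\Contr(z_1,\dots,z_{i-1},x,y_{i+1},\dots,y_r)} .
\]
This returns $z_i$ with $|\ip{\theta_i}{z_i}|\ge h_{Y(A_i)}(\theta_i)\ge|\ip{\theta_i}{y_i}|$. So no replacement decreases the objective, and each node is visited once.

\emph{Running time.} In case 2(a) we enumerate tuples from at most one heavy child and $O(t)$ light children. The same is true in case 2(b), where each tuple yields $(2D/\eta)^{O(D')}$ points. Since $tD'=O(D)$, every set has at most
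\[
N+D^{O(D)}\eta^{-D/2-O(tD')}
\]
elements. The inequality $(\ln x)^a\le a^ax$, for $x\ge1$, now gives $\Gamma\le D^{O(D)}N\eta^{-D/2-1}$ in each use of Lemma~\ref{lem:compress}. One evaluation of $\Contr$ takes $D^{O(t)}$ arithmetic operations.

The points of $Y(A)$ lie in $\hull(\Lambda(A))$, so their entries are at most $2^{\poly(N)}$ in absolute value. They have a common denominator that is a product of at most $3n$ integers of size $\poly(D/\eta)$. Each functional in the backward pass is a contraction of such tensors belonging to disjoint vertex sets. Thus all numbers have $\poly(N,D,\log(1/\eta))$ bits, and the stated bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a basis, with entries in $\Q(i)$, of the real space of Hermitian $d\times d$ matrices. In tensor products of this basis and of its dual, all states, gates and output operators have real coordinates, and the acceptance probability is their full contraction. Give each uninitialized input the set $\{\ket j\bra j:0\le j<d\}$. This yields a network with $q=d^2$ on the graph of $C$, whose initializations have the values $\Acc(C,\ket y)$. For entries in $\Q(i)$, Theorem~\ref{thm:network} applies directly.

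For a fixed set of algebraic entries, there is a fixed integer $a$ such that $a^{|C|}\Acc(C,\ket y)$ is an algebraic integer in a fixed number field. Its conjugates have absolute value $2^{O(|C|)}$. Taking the norm shows that $\Acc^{cl}(C)$ is either $0$, in which case every $y$ is optimal, or at least $2^{-O(|C|)}$. In the latter case, rounding all entries to $O(|C|+\log(1/\eps))$ bits changes every value by at most $\eps\Acc^{cl}(C)/4$. Apply Theorem~\ref{thm:network} to the rounded network with accuracy $\eps/2$.
\end{proof}

Two variants follow with the same time bound. By making the output vertices free, we can find a most likely measurement outcome up to a factor $1-\eps$. We can also optimize over all product states $\ket{\psi_1}\cdots\ket{\psi_n}$. Indeed, an $\eta$-net of the pure states of one qudit in trace norm has size $\poly(1/\eta)$ and is a $(1-\eta)$-sketch of them, so Lemma~\ref{lem:multi} applies with $\eta=\eps/2n$.

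\subsection{Proof of Lemma~\ref{lem:compress}}\label{sub:compress}

We need two tools. The first is the approximate barycentric spanner of Awerbuch and Kleinberg \cite{AK}.

\begin{lemma}\label{lem:basis}
Given a finite $X\subseteq\Q^m$, one can find in time $O^*(|X|)$ a basis of its span, consisting of points of $X$, in which every point of $X$ has all coordinates in $[-2,2]$.
\end{lemma}
\begin{proof}
Start with any basis contained in $X$. If the $i$-th coordinate of some $x\in X$ exceeds $2$ in absolute value, replace the $i$-th basis vector by $x$. This more than doubles the absolute determinant relative to the initial basis. That determinant is a ratio of minors of the input, so the number of replacements is polynomial in $m$ and the bit length.
\end{proof}

The second tool answers many maximization queries at once. It is Chan's method \cite{Chan}, modified to return convex combinations. We include the proof because we need the dependence on the dimension and the bit complexity.

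\begin{lemma}\label{lem:batch}
Let $X\subseteq[-2,2]^s$ and $Q\subseteq[-3,3]^s$ be finite sets of rational points, let $1/\beta\ge2$ be an integer, and let $\zeta\in\{0,1\}$. Put $f_p(x)=\ip px-\frac\zeta2\|x\|_2^2$. In time
\[
O^*\big(|X|+|Q|+(2s\log(2|X|/\beta))^{O(s)}\beta^{-s/2}\big)
\]
one can compute points $y_p$, for $p\in Q$, with a common denominator $O(s/\beta)$ and the following property. For each $p$ there is a random variable $\mathbf x$ with values in $X$ such that
\[
\E f_p(\mathbf x)\ge\max_{x\in X}f_p(x)-\beta\qquad\text{and}\qquad\|y_p-\E\mathbf x\|_1\le\beta .
\]
\end{lemma}
\begin{proof}
Let $H$ be a sufficiently large constant integer multiple of $s/\beta$. Round $Hx$, $Hp$ and $-\zeta H^2\|x\|_2^2/2$ to the nearest integers, obtaining $\hat x$, $\hat p$ and $c(x)$. The integer $z_p(x)=\ip{\hat p}{\hat x}+c(x)$ is within $H^2\beta/4$ of $H^2f_p(x)$, and its absolute value is at most $R=9sH^2$.

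Let $J=72s/\beta$ and $\tau_j=jR/J$ for $-J-1\le j\le J$. With $T_b$ the Chebyshev polynomial of degree $b$, put
\[
W_j(z)=T_b\Big(1+\frac{z-\tau_j}{2R}\Big)^2 .
\]
If $-R\le z\le\tau_j$, the argument lies in $[0,1]$, so $W_j(z)\le1$. If $z\ge\tau_j+R/J$, the argument is at least $1+1/(2J)$, so $W_j(z)\ge\frac14(1+J^{-1/2})^{2b}$. This is at least $J|X|$ for some $b=O(\sqrt J\log(J|X|))$.

Fix $p$ and let $z^*=\max_xz_p(x)$. Let $j$ be the largest index with $\sum_xW_j(z_p(x))\ge J|X|$. Every index with $\tau_j\le z^*-R/J$ meets this condition, so $j$ exists and $\tau_j>z^*-2R/J$. Choose $\mathbf x=x$ with probability proportional to $W_j(z_p(x))$. Then $z_p(\mathbf x)\le\tau_j$ with probability at most $1/J$, and therefore
\[
\E z_p(\mathbf x)\ge\tau_j-2R/J\ge z^*-4R/J=z^*-H^2\beta/2 .
\]
This gives the first inequality. For the second, let $y_p$ be $\E\hat{\mathbf x}$ rounded to an integer vector and divided by $H$.

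It remains to compute the sums $\sum_xW_j(z_p(x))\varphi(x)$, for all $j$ and $p$, where $\varphi(x)$ is $1$ or a coordinate of $\hat x$. After multiplication by $(2RJ)^{2b}$, the polynomial $W_j$ has integer coefficients, and the sums are integers with $L=O(b\log(RJ))$ bits. By the Chinese remainder theorem it suffices to compute them modulo each prime $\ell$ up to $O(L)$.

Fix $\ell$ and $\varphi$, and work in $\Z_\ell$. For $a\in\Z_\ell^s$ and $z\in\Z_\ell$, let $N_0(a;z)$ be the sum of $\varphi(x)$ over all $x$ with $\hat x\equiv a$ and $c(x)\equiv z$. For $i=1,\dots,s$ tabulate
\[
N_i(p_1,\dots,p_i,a_{i+1},\dots,a_s;z)=\sum_{a_i\in\Z_\ell}N_{i-1}(p_1,\dots,p_{i-1},a_i,\dots,a_s;\,z-p_ia_i).
\]
This takes $O(s\ell^{s+2})$ operations. Now $N_s(\hat p;z)$ is the sum of $\varphi(x)$ over all $x$ with $z_p(x)\equiv z$. Each required residue is thus a combination of $\ell$ table entries. The total time is $O^*(|X|+|Q|+O(L)^s)$, as claimed.
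\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
The case $X=\{0\}$ is trivial. Otherwise, pass to the coordinates given by Lemma~\ref{lem:basis}, rewrite the maps in $\mathcal A$ accordingly, and replace $X$ by $X\cup-X$. Now $X\subseteq[-2,2]^s$ for some $s\le m$, and $X$ contains the unit vectors. Hence $h_X(\theta)\ge\|\theta\|_\infty$, and $\hull(X)$ contains the $\ell_1$ unit ball. In particular, for the points of Lemma~\ref{lem:batch} we have $y_p/(1+\beta)\in\hull(X)$. These scaled points will be our output, so the claim on denominators holds.

(i) Let $\beta=\eta/4s$ and $\zeta=1$. Let $Q$ be a rational grid with $O(\sqrt{s/\beta})^s$ points such that every point of $[-3,3]^s$ is within Euclidean distance $\sqrt\beta$ of $Q$. Let $\|\theta\|_2=1$, and let $x^*\in X$ maximize $\ip\theta x$. Choose $p=x^*+\theta+e\in Q$ with $\|e\|_2^2\le\beta$. For $x\in X$ and $u=x^*-x$,
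\[
f_p(x^*)-f_p(x)=\ip\theta u+\ip eu+\tfrac12\|u\|_2^2\ge\ip\theta u-\beta/2 .
\]
Taking expectations gives $\E\ip\theta{\mathbf x}\ge h_X(\theta)-3\beta/2$, and so $\ip\theta{y_p}\ge h_X(\theta)-3\beta$. Since $h_X(\theta)\ge1/s$, the scaled points form a sketch with factor $(1-3s\beta)/(1+\beta)\ge1-\eta$.

(ii) Let $\beta=\eta/7$ and $\zeta=0$. For a non-zero $A\in\mathcal A$, apply Lemma~\ref{lem:basis} to the columns of $A$. This gives at most $\min(m',s)$ coordinates such that, on the row space of $A$, each coordinate is a fixed combination of these with coefficients in $[-2,2]$. Let the selected coordinates range over a grid of mesh $\beta/(2s^2)$ in $[-1,1]$, and let $Q_A$ consist of the resulting vectors that lie in $[-3,3]^s$. Then $|Q_A|\le(2m/\eta)^{O(m')}$. Moreover, every $\phi$ in the row space with $\|\phi\|_\infty=1$ is within $\ell_1$ distance $\beta$ of some $p\in Q_A$.

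Apply Lemma~\ref{lem:batch} once, with $Q=\bigcup_AQ_A$. For $\phi$ and $p$ as above, $|\ip{\phi-p}x|\le2\beta$ on $X$. Hence $\E\ip\phi{\mathbf x}\ge h_X(\phi)-5\beta$ and
\[
\ip\phi{y_p}\ge h_X(\phi)-6\beta\ge(1-6\beta)h_X(\phi).
\]
Every functional $x\mapsto\ip\theta{Ax}$ is a multiple of such a $\phi$. So $Y_A=\{y_p/(1+\beta):p\in Q_A\}$ has the required property. For $A=0$ take $Y_A=\{0\}$.
\end{proof}

\section{Classical Witnesses vs Quantum Verifiers of Constant Width}\label{sec:classical}

In this section we prove Theorems~\ref{thm:seth} and~\ref{thm:w1}. A \emph{program} on $w$ qudits starts in $\ket0^{\otimes w}$ and performs a sequence of steps. Each step applies a channel to two qudits. The channel may depend on one witness symbol in $\{0,\dots,d-1\}$, and each symbol is used in only one step. The program accepts if a final measurement of the first qudit gives $1$.

We reduce from \textsc{Vector Partition}: given $a_1,\dots,a_m\in\Z^r$, find signs $\sigma_j\in\{\pm1\}$ with $\sum_j\sigma_ja_j=0$. The \emph{weight} of an instance is $W=1+\sum_j\|a_j\|_1$. In this section, constants in $O_w(\cdot)$ and $\Omega_w(\cdot)$ are computable functions of $w$. The following three lemmas are proved in Subsections~\ref{sub:circuit}--\ref{sub:amplify}.

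\begin{lemma}[From Programs to Circuits]\label{lem:circuit}
There is a constant $t_0$ such that for $t\ge t_0$ and $0<\xi<1/2$, a program with $m\ge t$ steps on $kt-1$ qudits can be turned into a circuit over $\U$ of treewidth at most $t$ and size $m\cdot\poly(\log(m/\xi))$. On each witness, the acceptance probability changes by at most $\xi$.
\end{lemma}

\begin{lemma}[From Vectors to Programs]\label{lem:program}
Let $w\ge2$ and $r=d^{2w}-5$. From an instance of \textsc{Vector Partition} with $m$ vectors in $\Z^r$ and weight $W$, one can construct a program with $O_w(m)$ steps on $w$ qudits, and rationals $c\in[\frac12,1]$ and $g=\Omega_w((mW)^{-2})$ with $g\le c-\frac12$, such that:
\begin{enumerate}[(i)]
\item if the instance is solvable, some witness is accepted with probability exactly $c$;
\item from any witness accepted with probability greater than $c-g$, a solution can be read off in linear time.
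\end{enumerate}
The channels can be computed to accuracy $\xi$ in time $O_w(\poly(m,\log W,\log(1/\xi)))$.
\end{lemma}

We say that a circuit has a \emph{single output} if one output vertex holds $\ket1\bra1$ and all others hold $I$. The circuits of Lemma~\ref{lem:circuit} are of this kind.

\begin{lemma}[Amplification]\label{lem:amplify}
For each $0<\delta<1/2$ there is a $\xi\in(0,1/2)$ with the following property. Given a single-output circuit $C$ over $\U$ and rationals $c\in[0,1]$ and $g\in(0,1]$, one can construct in time $\poly(|C|/g)$ a circuit $C'$ over $\U$ such that:
\begin{enumerate}[(i)]
\item if some witness is accepted by $C$ with a probability within $\xi g$ of $c$, then some witness is accepted by $C'$ with probability at least $1-\delta$;
\item if $C$ accepts every witness with probability at most $c-g$, then $C'$ accepts every witness with probability at most $\delta$.
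\end{enumerate}
This holds both for classical and for quantum witnesses. If $C$ has treewidth at most $t\ge t_0$, then so does $C'$. The online-width increases by at most a constant that depends only on $\U$.
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:seth} and~\ref{thm:w1}}

Consider \textsc{Subset Sum} with $m_0$ positive integers and target $T$, where all the integers are at most $T$. Abboud, Bringmann, Hermelin and Shabtay \cite{ABHS} proved that under SETH, for every $\gamma>0$ there is a $\gamma'>0$ such that this problem cannot be solved in time $O(T^{1-\gamma}2^{\gamma'm_0})$. Under ETH, there is a $\gamma_0>0$ such that it cannot be solved in time $T^{\gamma_0}\poly(m_0)$. The latter follows from the sparsification lemma \cite{IPZ} and the textbook reduction from 3-SAT, in which $\log T$ is linear in the number of variables and clauses.

We first note that some subfamily of $a_1,\dots,a_m$ sums to a vector $b$ if and only if the family extended by $2b-\sum_ja_j$ is a solvable instance of \textsc{Vector Partition}. Indeed, we may assume that the new vector has sign $-1$, and then the vectors with sign $+1$ must sum to $b$.

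Now fix $r$ and let $B=\lceil(T+1)^{1/r}\rceil$. Replace each integer by its vector of $r$ digits in base $B$, and add $m_0$ copies of $e_{i+1}-Be_i$ for each $1\le i<r$. Some subfamily sums to the digit vector of $T$ if and only if the \textsc{Subset Sum} instance is solvable. In one direction, the map $x\mapsto\sum_ix_iB^{i-1}$ vanishes on the added vectors. In the other, the added vectors supply the carries, each of which is at most $m_0$. For fixed $r$ we obtain an instance of \textsc{Vector Partition} with
\begin{equation}\label{eq:instance}
m=O(m_0),\qquad W=O(m_0T^{1/r}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
Fix $t\ge t_0$, and let $w=kt-1$ and $r=d^{2w}-5$, so that $2\alpha/r<1$. Let $\tilde O(\cdot)$ hide factors polynomial in $m_0$ and $\log T$. Apply Lemma~\ref{lem:program} to the instance \eqref{eq:instance}, and then Lemma~\ref{lem:circuit} with error $g/8$. We get a circuit $C_0$ of treewidth at most $t$, with $|C_0|=\tilde O(1)$ and $1/g=\tilde O(T^{2/r})$. If the instance is solvable, then $\Acc^{cl}(C_0)\ge c-g/8$. A witness that does not encode a solution is accepted with probability at most $c-7g/8$.

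(i) Let $C$ consist of $R=\lceil4/g\rceil$ disjoint copies of $C_0$, so that $|C|=\tilde O(T^{2/r})$. Acceptance probabilities multiply, and
\[
\Big(\frac{c-g/8}{c-7g/8}\Big)^R\ge(1+3g/4)^R\ge4 .
\]
So, on a solvable instance, any $y$ within a factor $2$ of the optimum encodes a solution in at least one copy. An $O(|C|^\alpha)$ time algorithm would therefore decide \textsc{Subset Sum} in time $\tilde O(T^{2\alpha/r}+T^{2/r})$, contradicting \cite{ABHS}.

(ii) Take $C=C_0$ and $\delta=g/4$. On a solvable instance, any $y$ within $\delta$ of the optimum encodes a solution. Time $\delta^{-\alpha}|C|^{O(1)}$ is $\tilde O(T^{2\alpha/r})$, again a contradiction. For the last claim, choose a constant $b$ with $(2\alpha/r)(1+1/b)<1$. Add inputs that are discarded immediately, until $n=\max(|C_0|,\lceil\delta^{-1/b}\rceil)$. Then $|C|=O(n)$, $\delta\ge n^{-b}$, and $(n/\delta)^\alpha=\tilde O(T^{(2\alpha/r)(1+1/b)})$.
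\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Let $t\ge t_0$ and $r=D-5$, and take $\xi$ from Lemma~\ref{lem:amplify}. Given an instance of \textsc{Vector Partition} in $\Z^r$, apply Lemma~\ref{lem:program}, then Lemma~\ref{lem:circuit} with error $\xi g/2$, and then Lemma~\ref{lem:amplify} with gap $g/2$. We get a circuit $C$ of treewidth at most $t$, with $\Acc^{cl}(C)\ge1-\delta$ if the instance is solvable and $\Acc^{cl}(C)\le\delta$ otherwise. The size of $C$ and the time to construct it are at most $f(t)(mW)^{b}$, where $f$ is computable and $b$ does not depend on $t$.

For fixed $t$ and the instance \eqref{eq:instance}, this is $T^{b/r}\poly(m_0)$. Since $D\le2r$, an $O(|C|^{\gamma D})$ time algorithm decides \textsc{Subset Sum} in time $(T^{2b\gamma}+T^{b/r})\poly(m_0)$. For $\gamma=\gamma_0/2b$ and large $t$, this contradicts ETH.

For W[1]-hardness we reduce from \textsc{Multicoloured Clique} with $h$ colours \cite{FHRV}. Identify the vertices with integers $1,\dots,N$. Use a counting coordinate for each colour and for each unordered pair of distinct colours, and a consistency coordinate for each ordered pair. A vertex $v$ of colour $i$ gives a vector with $1$ in the counting coordinate $i$ and with $v$ in each coordinate $(i,j)$. An edge $uv$ with colours $i,j$ gives a vector with $1$ in the counting coordinate $\{i,j\}$, with $-u$ in $(i,j)$, and with $-v$ in $(j,i)$. The target has $1$ in all counting coordinates and $0$ elsewhere. The subfamilies that sum to it are exactly the multicoloured cliques. This gives an instance of \textsc{Vector Partition} of dimension $O(h^2)$ with $m,W=\poly(N)$. Pad it with zero coordinates and take $t=\max(t_0,O(\log h))$.
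\end{proof}

\subsection{Proof of Lemma~\ref{lem:circuit}}\label{sub:circuit}

We maintain $t$ vertices, called \emph{anchors}, each holding the gate $U_0$. Every qudit of the register is carried by an edge leaving an anchor. One anchor, the \emph{short} one, carries $k-1$ qudits, and the others carry $k$ each. Initially, each anchor is obtained by applying $U_0^{-1}$ and then $U_0$ to $\ket0^{\otimes k}$, and one of these $kt$ qudits is discarded.

A \emph{round} takes the $k-1$ qudits of the short anchor $u$ and one qudit of another anchor $u'$. It applies a compiled channel to these $k$ qudits and to at most one uninitialized input. The ancillas and this input are discarded within the round. Then it applies $U_0^{-1}$ and $U_0$ to the $k$ qudits. The last gate $v$ replaces $u$ as an anchor, and $u'$ becomes the short anchor.

A step on qudits $x$ and $x'$ needs at most two rounds. If $x$ is not on the short anchor, perform an idle round that takes a qudit other than $x$ from the anchor of $x$. This is possible because $k\ge2$, and afterwards $x$ is on the short anchor. Next perform a round that includes $x'$ and implements the step. Compile each step with error $\xi/m$. At the end, attach an output vertex to each qudit of the register.

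For each round, form a bag consisting of the $t$ current anchors and $v$. These bags, in order, form a path. The remaining vertices of a round form a circuit on $O(1)$ qudits whose only outside neighbours are $u,u',v$. Take a tree decomposition of constant width of this circuit, add $u,u',v$ to all its bags, and attach it to the bag of the round. The initial gates and the output vertices are attached in the same way. If $t_0$ is a sufficiently large constant, every bag has at most $t+1$ vertices. \qed

\subsection{Proof of Lemma~\ref{lem:program}}\label{sub:program}

The plan is to store the point $(1,x,\|x\|_2^2)$ in the coordinates of a density matrix. Translations of $x$ are linear in these coordinates, and so is the test $x=0$. We first show that every linear map close to the identity can be implemented, up to a uniform damping, without enlarging the register.

Let $\mathcal H$ be the real space of Hermitian operators on $w$ qudits, with the Hilbert--Schmidt inner product. Its dimension is $D=d^{2w}$. Let $\Pi$ be the orthogonal projection onto the traceless subspace $\mathcal H_0$, and let $\mathcal F$ be the space of linear maps $\mathcal H\to\mathcal H_0$, with the operator norm.

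\begin{lemma}\label{lem:linear}
There is a computable rational $\kappa=\kappa(w)\in(0,1/2]$ such that, whenever $0<\mu\le\kappa$ and $F\in\mathcal F$ has $\|F\|\le\kappa\mu$, the map $\id-\mu\Pi+F$ is a composition of $O_w(1)$ two-qudit channels. For rational data, these can be computed to accuracy $\xi$ in time $O_w(1)$ times a polynomial in the input length and $\log(1/\xi)$.
\end{lemma}
\begin{proof}
Let $P,Q$ range over the $D-1$ non-identity Weyl (generalized Pauli) operators. By the theorem of Gorini, Kossakowski and Sudarshan \cite{GKS}, every $F\in\mathcal F$ has a unique expression
\[
F(\rho)=-i[H,\rho]+\sum_{P,Q}c_{PQ}\Big(P\rho Q^\dagger-\tfrac12\{Q^\dagger P,\rho\}\Big)
\]
with $H=\sum_Ph_PP$ and $(c_{PQ})$ Hermitian, and $e^F$ is a channel if $(c_{PQ})$ is positive semidefinite. Since $\rho+\sum_PP\rho P^\dagger=d^w\tr(\rho)I$, the map $-\Pi$ corresponds to $H=0$ and $(c_{PQ})=I/D$.

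For each unordered pair $\pi=\{P,Q\}$ of distinct operators, define $F_\pi\in\mathcal F$ as follows. Keep the entries $c_{PQ}$ and $c_{QP}$. Keep a fraction $1/(D-2)$ of each of $c_{PP}$ and $c_{QQ}$, and the same fraction of the Hamiltonian terms $\frac12(h_PP+\bar h_PP^\dagger)$ and $\frac12(h_QQ+\bar h_QQ^\dagger)$. Drop everything else. Then $F_\pi$ depends linearly on $F$, and $\sum_\pi F_\pi=F$.

Choose $\kappa_1>0$ so that every $F'$ in the ball $\mathcal B=\{F'\in\mathcal F:\|F'\|\le\kappa_1\mu\}$ has all $|c_{PQ}|\le\mu/D^2$. For such $F'$, the $2\times2$ coefficient matrix of $(F'-\mu\Pi)_\pi$ is diagonally dominant with positive diagonal. Hence $\exp((F'-\mu\Pi)_\pi)$ is a channel.

This channel is a composition of $O_w(1)$ two-qudit channels. Indeed, one- and two-qudit Clifford gates can run Euclid's algorithm on the exponent vector of a Weyl operator, and so can conjugate it onto a single qudit \cite{HDD}. First move $P$ onto qudit~1. Then move the restriction of the image of $Q$ to qudits $2,\dots,w$ onto qudit~2. After this conjugation, the channel acts on the first two qudits only.

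Multiplying the channels in a fixed order, we get
\[
\prod_\pi\exp\big((F'-\mu\Pi)_\pi\big)=\id-\mu\Pi+F'+\mathcal R(F').
\]
Here $\mathcal R(F')\in\mathcal F$, because the product preserves the trace. The remainder $\mathcal R$ consists of the terms of degree at least two in the exponents, each of which has norm $O_w(\mu)$. So on $\mathcal B$ it has norm $O_w(\mu^2)$ and Lipschitz constant $O_w(\mu)$. If $\kappa\le\kappa_1/2$ is small enough, the map $F'\mapsto F-\mathcal R(F')$ sends $\mathcal B$ into its interior and is a contraction with ratio $1/2$. Its fixed point gives the required factorization, and $O(\log(1/\xi))$ iterations approximate it to accuracy $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
Let $X,Y,Z$ be the Pauli matrices on the span of $\ket0$ and $\ket1$, extended by zero to $\mathbb C^d$. Subscripts will indicate qudits. Let $\Sigma$ be conjugation by $I-2\ket1\bra1$ on the first qudit. It is an orthogonal involution of $\mathcal H$. The operators
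\[
E_+=Z_1,\qquad N_+=Z_2,\qquad E_-=X_1,\qquad N_-=Y_1
\]
are traceless, pairwise orthogonal, and of squared norm $2d^{w-1}$. They satisfy $\Sigma E_\pm=\pm E_\pm$ and $\Sigma N_\pm=\pm N_\pm$. Complete them to an orthogonal basis of $\mathcal H_0$ by eigenvectors $B_1,\dots,B_r$ of $\Sigma$ with entries in $\Q(i)$. Their number is $D-5=r$. Let $J_\pm=\{i:\Sigma B_i=\mp B_i\}$, and for $x\in\R^r$ write $|x|_\pm^2=\sum_{i\in J_\pm}x_i^2$.

For $a\in\R^r$, define $L_a\in\mathcal F$ by
\[
L_aI=L_aN_\pm=0,\qquad L_aE_\pm=\sum_{i\in J_\pm}a_iB_i,\qquad L_aB_i=2a_iN_\pm\quad(i\in J_\pm).
\]
These maps are linear in $a$ and commute with one another. Each exchanges the two eigenspaces of $\Sigma$, so $\Sigma L_a\Sigma=-L_a$. Moreover, $L_x^3=0$ and
\begin{equation}\label{eq:lift}
e^{L_x}E_\pm=E_\pm+\sum_{i\in J_\pm}x_iB_i+|x|_\pm^2N_\pm .
\end{equation}

Put $\mu=\kappa/m$. Choose a rational $\tau=\Omega_w(\mu/W)$ such that $\tau W\le1$ and $\|e^{\tau L_{a_j}}-\id\|\le\kappa\mu$ for all $j$. By Lemma~\ref{lem:linear}, the map
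\[
\Phi_j=\id-\mu\Pi+(1-\mu)(e^{\tau L_{a_j}}-\id)
\]
can be implemented in $O_w(1)$ steps. It fixes $I$ and acts on $\mathcal H_0$ as $(1-\mu)e^{\tau L_{a_j}}$.

The program prepares the product state $d^{-w}(I+\frac12(E_++E_-))$. On witness $y_1\dots y_{m+1}$, it applies
\[
\Sigma^{y_{m+1}}\Phi_m\Sigma^{y_m}\cdots\Phi_1\Sigma^{y_1}.
\]
Finally it accepts according to the operator $M=\frac12I+\frac16(E_--N_+-N_-)$. This operator acts on two qudits and satisfies $0\preceq M\preceq I$, so one step can measure it and write the outcome to the first qudit.

Let $\sigma_j=(-1)^{y_1+\dots+y_j}$ and $\sigma=\sigma_{m+1}$. These $m+1$ signs can be chosen freely by the witness. Put $x=\sum_{j\le m}\sigma_ja_j$ and $\lambda=(1-\mu)^m\ge1/2$. Moving all powers of $\Sigma$ to the left shows that the displayed map acts on $\mathcal H_0$ as $\lambda\Sigma^{y_1+\dots+y_{m+1}}e^{L_{\tau x}}$. By \eqref{eq:lift} and orthogonality, the acceptance probability is
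\[
\frac12+\frac{\lambda}{6d}\Big(\sigma-\tau^2|x|_+^2-\sigma\tau^2|x|_-^2\Big).
\]
Let $c=\frac12+\frac\lambda{6d}$ and $g=\frac{\lambda\tau^2}{6d}$. If $\sigma=1$, the probability equals $c-g\|x\|_2^2$. If $\sigma=-1$, it is at most $\frac12\le c-g$, because $\tau\|x\|_2\le1$. Since $x$ is an integer vector, both claims follow.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:amplify}}\label{sub:amplify}

Majority voting needs a counter of logarithmic size. We use one qubit instead. Let $R=\lceil2g^{-2}\ln(2/\delta)\rceil$ and $\ell=\lceil R/\delta\rceil$. Since $Rg^2\le2\ln(2/\delta)+1$, we can choose $\xi$, depending only on $\delta$, so that $R\xi^2g^2\le\delta/4$.

A \emph{block} runs $\ell$ copies of $C$ in turn, on separate witness registers. Let $b_i\in\{0,1\}$ indicate whether the $i$-th copy accepts. A counter qubit starts in $\ket0$ and is rotated by the angle $(b_i-c)/\ell$ after the $i$-th copy. It ends in the state $\cos\phi\ket0+\sin\phi\ket1$, where $\phi=\frac1\ell\sum_ib_i-c\in[-1,1]$. The block measures the counter and rejects on outcome $1$, which happens with probability $\E\sin^2\phi$. We run $R$ blocks in turn and accept if none rejects. This needs one more qubit as a flag.

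In case (i), give each copy the same good witness. The $b_i$ are independent, so a block rejects with probability at most $\E\phi^2\le1/(4\ell)+\xi^2g^2$. Some block rejects with probability at most $\delta/2$.

In case (ii), $\E b_i\le c-g$ for each $i$, even if the witness is entangled across copies. Hence $\E\phi\le-g$. As $\sin^2\phi\ge\phi^2/2$ on $[-1,1]$, a block rejects with probability at least $(\E\phi)^2/2\ge g^2/2$. For classical witnesses the blocks are independent. For quantum witnesses, the acceptance operator is a tensor product of $R$ positive semidefinite operators, each of norm at most $1-g^2/2$. In either case the acceptance probability is at most $(1-g^2/2)^R\le\delta/2$.

Compile the operations on the counter and the flag with total error $\delta/2$. They form a circuit of constant online-width, to which each copy of $C$ is attached by a single edge. Joining two graphs by one edge does not increase their maximum treewidth beyond $1$ or its previous value. So the treewidth bound holds, after enlarging $t_0$ if necessary. Executing the copies one at a time gives the bound on online-width. \qed

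\section{Quantum Witnesses vs Quantum Verifiers of Constant Width}\label{sec:quantum}

In this section we prove Theorem~\ref{thm:qma}. Membership in QMA holds by definition. For hardness, we use the following theorem of Aharonov, Gottesman, Irani and Kempe \cite{AGIK}. Let $H=\sum_{i=1}^mH_i$ act on a line of $m+1$ particles with $12$ states each, where $0\preceq H_i\preceq I$ acts on particles $i$ and $i+1$ and has rational entries. Given rationals $a<b$ with $b-a\ge1/\poly(m)$, it is QMA-complete to decide whether the least eigenvalue of $H$ is at most $a$ or at least $b$.

We may assume that $0\le a<\bra{0\cdots0}H\ket{0\cdots0}$, since otherwise the answer is immediate, and that $b-a\le1$. By continuity, every yes-instance then has a state of energy exactly $a$.

Encode each particle in $O(1)$ qudits. The verifier reads the particles from left to right. It applies to each a fixed channel that preserves the code space and resets states outside it. It holds only two consecutive particles and a flag, which is initially \emph{undecided}. At stage $i$ it holds particles $i$ and $i+1$. If the flag is undecided, then with probability $1/(m-i+1)$ it measures $\{H_i,I-H_i\}$, and sets the flag to \emph{reject} on the first outcome and to \emph{accept} on the second. In all other cases it does nothing. It then discards particle $i$. At the end it outputs the flag.

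Each stage is a channel on $O(1)$ qudits. The stage number is built into the circuit and is not stored. Exactly one term is measured, each with probability $1/m$, and the two particles involved have not been disturbed before. So a state $\rho$ of the particles is accepted with probability $1-\tr(H\rho)/m$.

Let $c=1-a/m$ and $g=(b-a)/2m$, and take $\xi$ from Lemma~\ref{lem:amplify}. Compile the verifier with total error $\xi g$. The result is a single-output circuit of constant online-width. On a yes-instance, some witness is accepted with a probability within $\xi g$ of $c$. On a no-instance, every witness is accepted with probability at most $c-2g+\xi g\le c-g$. Lemma~\ref{lem:amplify} now gives a circuit of polynomial size, of online-width bounded in terms of $\U$ alone, and with error at most $\delta$. \qed

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have given a deterministic fully polynomial approximation scheme, with relative error, for the best classical input to a quantum circuit of constant treewidth. Under SETH its exponent $(1/2+o(1))d^{2kt-2}$ is optimal for every standard gate set. Under the usual assumptions, the problem is not fixed-parameter tractable, and the algorithm does not extend to entangled witnesses.

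Our bounds leave three gaps. First, the exponent is known only to lie between $(D-5)/2$ and $D/2+O(tD^{2/3})$, and the lower bound requires $t\ge t_0$. Is the true exponent $D/2+O(1)$? Second, for constant additive error, Theorems~\ref{thm:main} and~\ref{thm:w1} determine the exponent of $n$ only up to a constant factor. Is its leading constant smaller than for constant relative error? Third, we have not optimized the constant in Theorem~\ref{thm:qma}. Is the quantum witness problem QMA-hard already for tree-shaped circuits whose gates have two input qubits and one output qubit?

\end{document}
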